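\documentclass[12pt, oneside,reqno]{amsproc}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Unknottedness of compact self shrinkers]{On the unknottedness of compact self shrinkers in $\R^3$ via Morse theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this note we give a short proof of the theorem of Mramor and Wang that closed embedded self shrinkers in $\R^3$ are topologically standard. A single explicit function, the mollification of $e^{-\lambda d}$ where $d$ is the Euclidean distance to the shrinker, exhibits both of its sides as handlebodies. Apart from Waldhausen's theorem, the proof uses only calculus and elementary Morse theory.
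\end{abstract}

\maketitle

\section{Introduction.}

A hypersurface $M^n\subset\R^{n+1}$ is a self shrinker if its mean curvature vector satisfies
\begin{equation}\label{shrinker}
\vec H+\frac12x^\perp=0.
\end{equation}
Such hypersurfaces move by dilations under the mean curvature flow, and they describe its singularities \cite{H}. Among closed embedded surfaces in $\R^3$, the round sphere is the only example of genus zero, by a theorem of Brendle \cite{B}. In positive genus there are others, beginning with Angenent's torus \cite{Ang}, and no classification is known. Nevertheless, Mramor and Wang \cite{MW} showed that the genus determines the isotopy class. The purpose of this note is to give a simpler proof of their theorem:

\begin{thm}\label{main}
Every closed embedded self shrinker $M\subset\R^3$ of genus $g$ is ambiently isotopic in $\R^3$ to the standard surface of genus $g$.
\end{thm}

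The case $g=1$ reads:

\begin{cor}
An embedded self shrinking torus in $\R^3$ is unknotted.
\end{cor}

Here surfaces are smooth and connected, and a \textbf{handlebody} is an orientable manifold obtained by attaching $1$-handles to a closed $3$-ball. The \textbf{standard} handlebody $V_g\subset\R^3$ is the product of a planar disc with $g$ holes and an interval, with corners rounded, and the standard surface is $\partial V_g$. A torus is \textbf{unknotted} if it is ambiently isotopic to $\partial V_1$.

\section{Proof of Theorem \ref{main}.}

Write $N_{int}$ and $N_{ext}$ for the closures of the bounded and unbounded components of $\R^3\setminus M$, and put $\widetilde N_{ext}=N_{ext}\cup\{\infty\}$ in $S^3=\R^3\cup\{\infty\}$. All geometric quantities are Euclidean, and $d(x)$ denotes the distance from $x$ to $M$. The heart of the matter is the following:

\begin{lem}\label{handlebody}
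Both $N_{int}$ and $\widetilde N_{ext}$ are handlebodies.
\end{lem}

The earlier proofs of Theorem \ref{main} follow Lawson's treatment \cite{L} of minimal surfaces in $S^3$. They first show that $\pi_1(M)$ surjects onto the fundamental group of each side, by ruling out a disconnected boundary in its universal cover. For this Mramor and Wang \cite{MW} minimize area in a sequence of perturbed Gaussian metrics, Mramor \cite{M} runs a weak renormalized mean curvature flow, and Chu and Franz \cite{CF} use a Frankel theorem of Naff and Zhu \cite{NZ}. Passing from surjectivity to handlebodies then takes the loop theorem of Papakyriakopoulos, and the last step is Waldhausen's theorem or an extension of it.
\medskip

We keep only the last step, and construct the handles directly. The idea of doing so with a smoothed function of the distance to the boundary is due to Sha \cite{Sha} and Wu \cite{Wu}, who treated mean convex (more generally, $p$-convex) domains of nonnegative curvature; see also \cite{HL}. The sides of a shrinker need not be mean convex. Our observation is that by \eqref{shrinker} this defect is controlled by a first order term, which vanishes at critical points. From Morse theory we need only the following standard facts.

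\begin{lem}[see {\cite[\S\S2--3]{Mi}}]\label{morse}
Let $K$ be a compact manifold and $u:K\to[b,c]$ a smooth function with $\partial K=u^{-1}(\{b,c\})$ and no critical points on $\partial K$. Then there are Morse functions $f$ with the same properties which equal $u$ near $\partial K$ and are arbitrarily $C^2$ close to $u$. For any such $f$, the manifold $K$ is obtained from a collar on the (possibly empty) set $u^{-1}(b)$ by attaching a $k$-handle for each critical point of $f$ of index $k$.
\end{lem}

We now define the function. Given $p\in M$ and either unit normal $\nu$ at $p$, let $A$ be the corresponding second fundamental form, so that near $p$ the surface consists of the points
\begin{equation}\label{graph}
p+\xi+h(\xi)\nu,\qquad \xi\in T_pM,\qquad h(\xi)=\tfrac12A(\xi,\xi)+O(|\xi|^3).
\end{equation}
Since $M$ is compact, this holds uniformly in $p$. Extend $A$ to a symmetric form on $\R^3$ by $A(\nu,\cdot)=0$. As $\vec H=(\tr A)\nu$, equation \eqref{shrinker} says
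\begin{equation}\label{trace}
\tr A=-\tfrac12\langle p,\nu\rangle .
\end{equation}
Fix $\lambda>0$ bounding the absolute values of the principal curvatures of $M$. For $\eps>0$ let $\rho\geq0$ be a smooth function of integral one supported in $B(0,\eps)$, and set
\begin{equation}
w=e^{-\lambda d},\qquad u=\rho*w .
\end{equation}
Then $u$ is smooth and positive on $\R^3$, and tends to zero at infinity. Below, $\tr_P$ denotes the trace of a symmetric form restricted to a plane $P$.

\begin{lem}\label{hessian}
If $d(x)>2\eps$, then for every two dimensional subspace $P\subset\R^3$
\begin{equation}\label{key}
\tr_P\nabla^2u(x)-\tfrac12\langle x,\nabla u(x)\rangle>0 .
\end{equation}
\end{lem}

\begin{proof}
Let $y\in B(x,\eps)$, so that $d(y)>\eps$. Write $y=p+d(y)\nu$, where $p$ is a point of $M$ nearest to $y$ and $\nu$ is a unit normal at $p$. The Lipschitz function $d$ is differentiable almost everywhere, and there $\nu=\nabla d(y)$. So $p$, $\nu$ and $A$ are bounded measurable functions of $y$.

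For a small vector $v$, take $\xi$ in \eqref{graph} to be the projection of $v$ to $T_pM$. The resulting point of $M$ differs from $y+v$ by $(d(y)+\langle v,\nu\rangle-h(\xi))\nu$, and this coefficient is positive. Hence, uniformly in $y$,
\[
d(y+v)\leq d(y)+\langle v,\nu\rangle-\tfrac12A(v,v)+O(|v|^3).
\]
Exponentiating and putting $Q=A+\lambda\,\nu\otimes\nu$, we get
\[
w(y+v)\geq w(y)\Big(1-\lambda\langle v,\nu\rangle+\tfrac\lambda2Q(v,v)+O(|v|^3)\Big).
\]
Multiply by $\rho(x-y)$ and integrate in $y$. This bounds $u(x+v)$ from below by a quadratic polynomial in $v$ with constant term $u(x)$, up to an error $O(|v|^3)$. Comparing with the Taylor expansion of $u$ gives
\begin{equation}\label{derivatives}
\nabla u(x)=-\lambda\int\nu\,d\mu,\qquad \nabla^2u(x)\geq\lambda\int Q\,d\mu,
\end{equation}
where $d\mu=\rho(x-y)w(y)\,dy$ is a positive measure on $B(x,\eps)$.

The eigenvalues of $Q$ are the two principal curvatures and $\lambda$, which is the largest. So if $e$ is a unit normal to $P$, then
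\[
\tr_PQ=\tr A+\lambda-Q(e,e)\geq\tr A .
\]
Together with \eqref{derivatives} and \eqref{trace}, this yields
\[
\tr_P\nabla^2u(x)-\tfrac12\langle x,\nabla u(x)\rangle
\geq\lambda\int\Big(\tr A+\tfrac12\langle x,\nu\rangle\Big)d\mu
=\frac\lambda2\int\langle x-p,\nu\rangle\,d\mu .
\]
The last integrand equals $d(y)+\langle x-y,\nu\rangle\geq d(y)-\eps>0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{handlebody}]
Let $N$ be $N_{int}$ or $N_{ext}$. We look at $u$ near $M$, near infinity, and in between.
\medskip

\emph{Near $M$.} Choose $a>0$ so that $\{d<4a\}$ is a tubular neighborhood of $M$. Since $w$ is smooth on $\{0<d<4a\}$, we have $u\to w$ in $C^1$ on $\{a\leq d\leq3a\}$ as $\eps\to0$. Fix $\eps<a/2$ so small that $\langle\nabla u,\nabla d\rangle<0$ on this set, and let $c=e^{-2\lambda a}$. From
\[
e^{-\lambda(d+\eps)}\leq u\leq e^{-\lambda(d-\eps)}
\]
we see that $u>c$ where $d\leq a$, and $u<c$ where $d\geq3a$. Thus $c$ is a regular value and $N\cap\{u=c\}$ is a normal graph over $M$. So $N'=N\cap\{u\leq c\}$ is $N$ with a collar removed, and it suffices to show that $N'$ (with $\infty$ added, if $N=N_{ext}$) is a handlebody. Note that $d>2\eps$ on $N'$.
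\medskip

\emph{Near infinity.} Choose $R$ with $M\subset B(0,R-2\eps)$, and let $|x|\geq R$. In the notation of Lemma \ref{hessian},
\[
d(y)\langle x,\nu\rangle=\langle x,y-p\rangle\geq|x|\,(|x|-\eps-|p|)>0,
\]
so $\langle x,\nabla u(x)\rangle<0$ by \eqref{derivatives}. Take $b\in(0,c)$ smaller than the minimum of $u$ on $\overline{B(0,R)}$. Then $b$ is a regular value and $\{u=b\}$ is a radial graph over the sphere. Hence $D=\{u\leq b\}\cup\{\infty\}$ is a smooth closed ball in $\widetilde N_{ext}$.
\medskip

\emph{In between.} The manifold $K=N\cap\{b\leq u\leq c\}$ is compact, and the strict inequality \eqref{key} holds on it for all $P$. It therefore also holds for a Morse function $f$ as in Lemma \ref{morse} that is close enough to $u$. At a critical point of $f$ it says that $\tr_P\nabla^2f>0$ for every plane $P$. So $\nabla^2f$ is not negative definite on any plane, and the index is $0$ or $1$.

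If $N=N_{int}$ then $N'=K$, and if $N=N_{ext}$ then $N'\cup\{\infty\}=D\cup K$. In both cases Lemma \ref{morse} builds the manifold from disjoint balls by attaching $1$-handles. Being connected and orientable, it is a handlebody.
\end{proof}

To finish we quote the uniqueness of Heegaard splittings of the $3$-sphere.

\begin{thm}[Waldhausen \cite{W}; see also \cite{Sch}]\label{waldhausen}
Let $V\subset S^3$ be a smooth handlebody of genus $g$ such that the closure of $S^3\setminus V$ is also a handlebody. Then some orientation preserving diffeomorphism of $S^3$ carries $V$ onto $V_g$.
\end{thm}

(This is often stated for the surface $\partial V$ alone. The two forms agree, because an isotopy of $S^3$ exchanges the sides of $\partial V_g$. A rotation does so for the equator and for the Clifford torus, and the standard splittings of higher genus are connected sums of copies of the latter.)
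\medskip

By Lemma \ref{handlebody} and Theorem \ref{waldhausen}, there is an orientation preserving diffeomorphism $\Phi$ of $S^3$ with $\Phi(N_{int})=V_g$. The points $\Phi(\infty)$ and $\infty$ both lie in the connected open set $S^3\setminus V_g$. After composing $\Phi$ with a diffeomorphism supported in that set, we may assume $\Phi(\infty)=\infty$. Then $\Phi$ restricts to an orientation preserving diffeomorphism of $\R^3$ taking $M$ to $\partial V_g$. The diffeomorphisms
\[
x\mapsto t\,\Phi(0)+\frac{\Phi(tx)-\Phi(0)}{t},\qquad 0<t\leq1,
\]
extend smoothly to $t=0$ and join $\Phi$ to the linear map $D\Phi(0)$. That map is joined to the identity by a path in $GL^+(3,\R)$. This is the required ambient isotopy of $\R^3$, and Theorem \ref{main} is proved. \qed

\section{Concluding Remarks.}

The positive sign in Lemma \ref{hessian} has the same source as in Frankel's theorem \cite{Fr} and its weighted version by Wei and Wylie \cite[Theorem 7.4]{WW}; see also \cite{MoW}. Suppose a segment from $p$ to $q$, with direction $\nu$, meets $M$ orthogonally at both ends. By \eqref{trace}, the second variations of its length in two orthonormal directions parallel to $T_pM$ add up to
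\[
\tfrac12\langle p,\nu\rangle-\tfrac12\langle q,\nu\rangle=-\tfrac12|p-q|<0,
\]
so it is not locally shortest. The midpoint of a locally shortest segment is where one would expect a $2$-handle. The use of \cite{WW} was already contemplated in \cite{MW}, where the incompleteness of the Gaussian metric was raised as an obstacle. With Euclidean distances that issue does not arise. Inserted into Lawson's scheme, however, this computation gives only the statement about fundamental groups, and one still needs the loop theorem. Lemma \ref{hessian} gives the handles themselves.
\medskip

The use of Morse theory to recognize Heegaard surfaces among minimal surfaces in $\R^3$ goes back to Meeks \cite{Me}. His argument rests on the absence of local maxima for a function on the surface, which of course fails for a closed shrinker. Weighted versions of the theorem of Sha and Wu have recently been studied by Xu \cite{X}.
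\medskip

Finally, the dimension played no role before we counted indices. For a closed embedded self shrinker $M^n\subset\R^{n+1}$ with $n\geq2$, the proof of Lemma \ref{hessian} applies unchanged to hyperplanes $P$. It follows as above that each side of $M$ in $S^{n+1}$ is built from handles of index at most $n-1$. Turned upside down, each side is obtained from a collar on $M$ by attaching handles of index at least $2$. The surjectivity of $\pi_1(M)$ onto the fundamental group of either side is thus a consequence of the argument, in every dimension. Compactness, on the other hand, was used throughout, and for shrinkers with ends we refer to \cite{M,CF}.

\end{document}
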